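# Identifying black holes from their relativistic images, with application to Horndeski gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strong lensing by the hairy black hole of quartic Horndeski gravity is known, numerically and at leading order, to differ from lensing by the Schwarzschild black hole. We prove that the exact images of a single source distinguish a real-analytic black hole from every optically different one. If two such black holes, static or rotating, share infinitely many equatorial images on each side, then their equatorial light cones agree, and so do the positions of the source and the observer. For static spherical black holes, one side fixes the exterior metric up to a conformal factor. No field equation, mass or distance is assumed. In a compact analytic family with $k$ parameters, images of $2k+1$ orders suffice for almost every choice of the orders. For the Horndeski black hole, the exact ratio of any two relativistic Einstein ring radii is strictly monotone in the hair $q$, so two rings determine both $q$ and the mass-to-distance ratio. The images also determine a non-analytic halo around this black hole. Explicit examples show that the general theorem fails for smooth metrics, and for any finite set of strong deflection coefficients.

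## I. Introduction

Light that passes close to a photon sphere can circle a black hole many times, so one source has an infinite sequence of relativistic images on each side of the lens [1,2]. Bozza [3] showed that, for static spherical lenses, these images are governed at leading order by three numbers: the critical impact parameter $u_{ps}$ and the coefficients $\bar a$ and $\bar b$. He proposed using them to recognize the metric. The method has been extended to finite distances [4] and to higher orders [5]. Exact lens equations are available [6], and photon sphere observables have been bounded using energy conditions [7].

Kumar, Islam and Ghosh [8] applied Bozza's method to the hairy black hole found by Bergliaffa, Maier and Silvano [9] in Horndeski gravity [10]. For $-1\le q\le0$ they found numerically that the limiting image position $\theta_\infty$ and the separation $s$ grow with $|q|$, while the flux ratio $r_{mag}$ falls. They concluded that this black hole can be told apart from the Schwarzschild one. Later work treated a rotating counterpart [11], its shadow [12] and the full range of $q$ [13]. These comparisons stay inside one family of metrics. They leave open whether some other black hole, seen from another distance, could produce the same images.

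Known uniqueness results need continuous data. The deflection function of a spherical lens can be inverted by Abel's method [14,15], and the scattering data of an open set of rays determine analytic magnetic systems and analytic spacetimes [16–18]. One source supplies only a discrete set of rays, all crowded near the light rings. To our knowledge, no uniqueness theorem for such data has been given.

We prove one here, together with a version for finitely many images. The proof uses the tameness of parametric integrals [19–22] and a Taylor series argument of the kind used in Refs. [16,17]. The count $2k+1$ follows an idea of Sontag [23] for differential equations. Recovering analytic geometry from orbits that accumulate on an unstable one has a precedent in billiards [24].

Section II reviews the hairy black hole, and Sec. III sets up exact lensing at finite distances. The uniqueness theorems are proved in Sec. IV. Section V treats the exact observables of the hairy black hole, and Sec. VI deals with halos and counterexamples. We conclude in Sec. VII.

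We set $G=c=1$. "Static" always includes spherical symmetry.

## II. Hairy black holes in Horndeski theory of gravity

With lengths and the hair measured in units of $2m$, the solution of Ref. [9] is

$$
ds^2=-A\,dt^2+\frac{dx^2}{A}+x^2d\Omega^2,\qquad A=1-\frac1x+\frac qx\ln x. \tag{1}
$$

For $q\ge-1$ the event horizon is at $x=1$. For $q<-1$ it is at some $x_h>1$ [13]. In that case $A=1-x_h/x+(q/x)\ln(x/x_h)$, and $A'(x_h)\ge0$ gives $q/x_h\ge-1$. After a rescaling, the range $q\ge-1$ therefore contains every black hole of the family.

Put $w=1/x$. A ray of impact parameter $u$ obeys $(dw/d\varphi)^2=u^{-2}-V_q(w)$, where

$$
V_q=w^2-w^3(1+q\ln w),\qquad V_q'=2w(1-f),\qquad f=\frac w2\,(3+q+3q\ln w). \tag{2}
$$

The photon sphere $w_{ps}=1/x_{ps}$ is the smallest root of $f=1$. Since $f(e^{-1/3})=\frac32e^{-1/3}>1$, we have $w_{ps}<e^{-1/3}$. The root is simple. Indeed, for $q\le0$ the function $f$ is concave, and for $q>0$ we have $wf'=f+\frac32qw>0$ at the root.

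## III. Strong gravitational lensing at finite distances

We compare the metric (1) with general stationary, axisymmetric, reflection-symmetric spacetimes. On the equatorial plane we write

$$
ds^2=-N^2dt^2+R^2(d\varphi-\omega\,dt)^2+\frac{dr^2}{B},\qquad \Omega_\pm=\omega\pm\frac NR. \tag{3}
$$

In a static spacetime $\omega=0$, and the source and observer always lie in such a plane. The rotating Horndeski metric of Ref. [11] has

$$
R^2=x^2+a^2(2-A),\qquad \omega=\frac{a(1-A)}{R^2},\qquad N^2R^2=x^2B=x^2A+a^2 .
$$

A *lens* consists of a metric (3), a source at rest at $r_S$, and an observer at rest at $r_O$, subject to two conditions.

1. The functions $N^2,R^2,\omega,B$ are real-analytic on a compact interval $[r_1,r_2]$. The functions $N^2,R^2,B$ are positive on $(r_1,r_2]$, which contains $r_O$ and $r_S$.
2. On the closed interval between $r_O$ and $r_S$ we have $\pm\Omega_\pm>0$ and $\pm\Omega_\pm'<0$.

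Zeros of $\Omega_\pm'$ are light rings. In an asymptotically flat spacetime, condition 2 holds whenever the source and observer lie outside all of them.

Let $r_c^\pm$ be the first zero of $\Omega_\pm'$ met on moving inward from the source and observer, or $r_1$ if there is none. Degenerate light rings and extremal horizons are allowed. We assume nothing at infinity, so the logarithmic tail of Eq. (1) causes no difficulty.

A ray with unit energy and angular momentum $u$ satisfies

$$
d\varphi=\frac{(\omega-\Omega_+\Omega_-u)\,|dr|}{N\sqrt{B(1-\Omega_+u)(1-\Omega_-u)}}. \tag{4}
$$

Define $u_\pm=1/\Omega_\pm$, $\bar u=(u_++u_-)/2$ and $h=(u_+-u_-)/2$. Outside the ergoregion introduce the coordinate $\xi$ by $d\xi=\sqrt{-\Omega_+\Omega_-}\,dr/(N\sqrt B)$, with $\xi=0$ at the observer. The metric is then conformal to

$$
-(dt-\bar u\,d\varphi)^2+h^2(d\varphi^2+d\xi^2). \tag{5}
$$

The observer sees the ray at an angle $\theta$ from the radial direction, where

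$$
z\equiv\sin\theta=\frac{u-\bar u_O}{h_O}.
$$

Set $z_\pm=(u_\pm-\bar u_O)/h_O$, so that $z_\pm=\pm1$ at the observer. Outside the ergoregion Eq. (4) becomes

$$
d\varphi=\frac{(2z-z_+-z_-)\,|d\xi|}{2\sqrt{(z_+-z)(z-z_-)}}. \tag{6}
$$

A prograde ray turns at the radius $r_0>r_c^+$ where $z_+=z$. For $X=O,S$, let $z_X=z_+(r_X)$, and let $F_X(z)$ be the azimuth swept between $r_0$ and $r_X$. Let $z_c$ be the limit of $z_+$ at $r_c^+$. The prograde *lens map* is

$$
\Theta^+=F_O+F_S,\qquad z_c<z<\min(z_O,z_S).
$$

The retrograde lens map $\Theta^-$, and all statements about it, follow from the reflection $\varphi\to-\varphi$.

Let $\gamma\in(-\pi,\pi]$ be the azimuthal offset of the source from perfect alignment. The images of order $n$ are the solutions of

$$
\Theta^\pm(z)=(2n+1)\pi\pm\gamma, \tag{7}
$$

and those with $n\ge1$ are the relativistic images. At a light ring the radicand in Eq. (4) has a multiple zero for the critical $u$, so the lens map diverges there. Images of every sufficiently high order then exist.

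**Lemma 1.** *We have $F_X(z)=\sqrt{z_X-z}\,H_X(z)$, where $H_X$ is analytic near $(z_c,z_X]$ and $H_X(z_X)>0$.*

*Proof.* Along the ray, $1-\Omega_+u=\Omega_+(u_+-u)$ and $1-\Omega_-u>1-\Omega_+u\ge0$. Use $y=z_+(r)$ as the variable in Eq. (4). This gives

$$
F_X(z)=\int_z^{z_X}\frac{K(y,z)}{\sqrt{y-z}}\,dy, \tag{8}
$$

with $K$ analytic near $z_c<z\le y\le z_X$. At the turning point the numerator in Eq. (4) equals $N/R$, so $K(y,y)>0$. The substitution $y=z+\tau(z_X-z)$ proves the claim. ∎

We call two lenses *equivalent* if they have the same functions $z_\pm(\xi)$, the same source coordinate $\xi_S$ and the same $\gamma$. Their metrics (5) then agree up to a change $t\to\lambda_1t+\lambda_2\varphi$, which alters no light path. If $\bar u\to0$ at infinity in both, then $\lambda_2=0$. Ratios of metric components are meromorphic in $z_+$ for $r>r_c^+$, so the identification extends through any ergosurface. Equivalent lenses have the same lens maps, and image positions cannot separate them.

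For a static lens, $h(\xi)$ fixes the four-dimensional metric up to a conformal factor. Suppose in addition that it is asymptotically flat with $N^2=B$ and $R=r$, as in Eq. (1). Then $1/r=\int_\xi^\infty d\xi'/h$ and $N^2=r^2/h^2$, so only the unit of length remains free.

## IV. Determination of the lens from its relativistic images

Two lenses *share* a set of images on one side if these images appear at the same angles in both, with orders that differ by one fixed integer. This allows for an observer who can count successive images but does not know their absolute orders.

**Theorem 1.** *Two lenses that share infinitely many images on each side are equivalent. If both are static, one side suffices.*

To state the finite version, recall that a set or function is *globally subanalytic* if it can be defined using polynomials, analytic functions restricted to compact boxes, inequalities and logical operations, including quantifiers.

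A *$k$-parameter family* is a set of lenses labelled by $p\in\mathcal P$, where $\mathcal P$ is a globally subanalytic subset of a compact box in $\mathbb R^k$. We require that:

- $N^2,R^2,\omega,B$ are jointly analytic on a compact box in $(p,r)$ that contains all the radial intervals;
- $r_O,r_S,\gamma$ are analytic in $p$ on the parameter box, and $r_1$ is globally subanalytic.

Unknown positions thus count as parameters. Finite unions of families are also allowed, so different theories can be compared.

**Theorem 2.** *Every $k$-parameter family has the following properties.*

*(i) There is an integer $n_*$ such that any two members sharing $n_*$ images on each side are equivalent.*

*(ii) Call a list of orders $(n_0,\dots,n_{2k})$ determining if two members are equivalent whenever, for each $j$ and on each side, they have an image of order $n_j$ at the same angle. Among the $L^{2k+1}$ lists with entries in $\{1,\dots,L\}$, at most $CL^{2k}$ are not determining, where $C$ depends only on the family.*

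*For a family of static lenses, one side suffices in both statements.*

We first show that an interval of data determines the lens. We then show that enough shared images force agreement on an interval.

**Lemma 2.** *Suppose that, on each side, the lens maps of two lenses differ by a constant on some open interval. Then both constants vanish, $z_\pm=\tilde z_\pm$, and $\xi_S=\tilde\xi_S$. For two static lenses, one side suffices.*

*Proof.* We begin by separating the two legs of the ray. On the prograde interval,

$$
F_O+F_S-\tilde F_O-\tilde F_S=c .
$$

Let $e$ be the smallest of the four endpoints $z_O,z_S,\tilde z_O,\tilde z_S$. By analyticity the identity persists up to $e$. By Lemma 1, the terms with endpoint $e$ add up to $\sqrt{e-z}\,H(z)$ with $H$ analytic at $e$, while all the other terms are analytic at $e$. A nonzero function of the first type vanishes to half-integer order, so $H\equiv0$. Delete these terms and repeat with the next endpoint.

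It follows that $c=0$ and that the terms with any given endpoint cancel among themselves. Because $H_X(z_X)>0$, every endpoint of one lens is an endpoint of the other. As $z_O=\tilde z_O=1$, we obtain

$$
z_S=\tilde z_S,\qquad F_O=\tilde F_O. \tag{9}
$$

This includes the case $z_S=1$, where the identity reads $2F_O=2\tilde F_O$. The retrograde side gives the corresponding statement. For static lenses it follows from the prograde one by reflection.

Next we recover $z_\pm(\xi)$ near the observer. Suppose the two pairs of functions differ. Let $j\ge1$ be the lowest order at which their Taylor series at $\xi=0$ differ. By reflection we may assume that $z_+$ differs at this order.

Use $y=z_+$ as a coordinate, and write $\xi=\xi(y)$ and $z_-=M(y)$. By Eq. (6), the kernel in Eq. (8) is

$$
K(y,z)=\xi'(y)\,\frac{2z-y-M(y)}{2\sqrt{z-M(y)}} .
$$

The fraction equals $1/\sqrt2$ at $y=z=1$. The choice of $j$ gives

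$$
\xi-\tilde\xi=d_0(y-1)^j+O(|y-1|^{j+1}),\qquad M-\tilde M=O(|y-1|^j),
$$

with $d_0\ne0$. Hence, for $z\le y\le1$,

$$
K-\tilde K=\frac{jd_0}{\sqrt2}(y-1)^{j-1}+O\big((1-z)^j\big).
$$

Integration yields

$$
F_O-\tilde F_O=\frac{jd_0}{\sqrt2}(1-z)^{j-1/2}\int_0^1\frac{(\tau-1)^{j-1}}{\sqrt\tau}\,d\tau+O\big((1-z)^{j+1/2}\big).
$$

The integral is nonzero, which contradicts Eq. (9).

Thus $z_\pm=\tilde z_\pm$ near the observer, and by analyticity wherever both are defined. Since $z_+$ is strictly monotone between the source and the observer, $z_S=\tilde z_S$ implies $\xi_S=\tilde\xi_S$. ∎

We now use two published results.

**(a)** Suppose a globally subanalytic function of $(p,r)$ is integrable in $r$ for every $p$ in a globally subanalytic set. Then its integral is a polynomial in globally subanalytic functions of $p$ and their logarithms (Ref. [19]; Theorem 1.3 of Ref. [20]). In particular, it is definable in the structure $\mathbb R_{\rm an,exp}$, obtained by adjoining the exponential function.

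**(b)** The structure $\mathbb R_{\rm an,exp}$ is o-minimal [21]. This has the following consequences (Chapters 3 and 4 of Ref. [22]).

- In a definable family of subsets of the line, each subset is a union of a uniformly bounded number of points and intervals.
- Every definable set is a finite union of cells, and a cell of dimension $d$ projects injectively onto $d$ of the coordinates.
- Projection does not raise dimension, and a definable set with finite fibres over a set of dimension $d$ has dimension at most $d$.

*Proof of Theorems 1 and 2.* The radii $r_c^\pm$ and $r_0$ are specified by equations and inequalities among analytic functions on compact boxes. The integrand (4), extended by zero outside $(r_0,r_X)$, is therefore globally subanalytic in $(p,z,r)$. It is integrable by Lemma 1. By (a), the lens maps $\Theta_p^\pm(z)$ are jointly definable in $(p,z)$.

Consider the sets

$$
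Z^\pm(p,p',c)=\{z:\ \Theta_p^\pm(z)-\Theta_{p'}^\pm(z)=c\},
$$

where $z$ ranges over the common domain. By (b), there is an $n_*$ such that each of them is a union of fewer than $n_*$ points and intervals.

By Eq. (7), the images shared on one side lie in a single such set, with

$$
c=2\pi(n-n')\pm(\gamma_p-\gamma_{p'}).
$$

If there are $n_*$ of them, the set contains an open interval. Lemma 2 then applies. It also gives $c=0$, and hence $\gamma_p=\gamma_{p'}$. This proves Theorem 2(i). Theorem 1 is the special case of a family consisting of two lenses.

For (ii), let $S(p,p')$ be the set of *real* $n$ for which Eq. (7) has, on each side, a solution common to $p$ and $p'$. If $p$ and $p'$ are inequivalent, the argument above shows that at least one side has only finitely many common solutions. So $S(p,p')$ is finite. The pairs for which it is finite form a definable set, by (b), of dimension at most $2k$. Consequently

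$$
Y=\{(p,p',n_0,\dots,n_{2k}):\ S(p,p')\text{ is finite and contains every }n_j\}
$$

has dimension at most $2k$, and so does its projection to the coordinates $(n_0,\dots,n_{2k})$. Every list that is not determining lies in this projection. Each of its finitely many cells projects injectively onto at most $2k$ coordinates, and so contains at most $L^{2k}$ of the lists.

For static lenses the same argument applies with one side. ∎

As an example, take the metric (1) with $q$, $r_O/m$, $r_S/m$ and $\gamma$ all unknown within compact ranges. Nine images on one side determine all four quantities, for almost every choice of the orders. With an unknown spin as well, eleven orders on each side determine the lens up to equivalence.

The determination is also locally stable. Suppose $\mathcal P$ is a closed box with pairwise inequivalent members, and fix a determining list. Near a given member and its images, Eq. (7) is analytic in $(p,z)$, so its solutions in a small closed neighbourhood form a compact subanalytic set. The Łojasiewicz inequality [25] states that continuous subanalytic functions on such a set obey $|f_1|\le C|f_2|^\epsilon$, for some $C,\epsilon>0$, whenever $f_1$ vanishes on the zeros of $f_2$. Applied to pairs of solutions, it gives $|p-p'|\le C\delta^\epsilon$, where $\delta$ is the largest difference between corresponding image positions.

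## V. Exact lensing observables for the hairy black hole

Within the family (1), an explicit and sharper statement holds. In this section the source and observer are at infinity, as in Ref. [8], but we make no strong deflection approximation.

**Theorem 3.** *Let $q\ge-1$. Each $\alpha>0$ is the deflection angle for exactly one impact parameter $u(\alpha,q)$. Put $u(\infty,q)=u_{ps}$. For $0<\alpha_1<\alpha_2\le\infty$, the ratio*

$$
u(\alpha_1,q)/u(\alpha_2,q)
$$

*is strictly decreasing in $q$. So are $u(\alpha,q)$, $u_{ps}$, $x_{ps}$ and $\bar a$.*

*Proof.* For a ray that turns at $w_0<w_{ps}$, set

$$
\kappa=f(w_0),\qquad \nu=-\tfrac32qw_0 .
$$

Then $f(w_0y)=y(\kappa-\nu\ln y)$. The half-angle $\Phi=(\alpha+\pi)/2$ depends only on $(\kappa,\nu)$:

$$
\Phi=\int_0^1\frac{dy}{\sqrt U},\qquad U=1-y^2-\kappa g_1-\nu g_2, \tag{10}
$$

$$
g_1=2\int_y^1\tau^2d\tau,\qquad g_2=-2\int_y^1\tau^2\ln\tau\,d\tau .
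$$

Both $g_1$ and $g_2$ are positive on $[0,1)$.

Every ray with $\alpha>0$ lies in the domain $0<\kappa<1$, $\nu<\kappa$. For $q\le0$ this follows from $\kappa-\nu=w_0f'(w_0)$, which is positive because $f$ is concave and $f(w_0)<f(w_{ps})$. For $q>0$ we have $\nu<0$, and $\kappa\le0$ would give $U>1-y^2$ and hence $\alpha<0$.

In this domain $f(w_0y)\le\kappa$, so $U\ge(1-\kappa)(1-y^2)$. This bound justifies the differentiations under the integral below. In particular, $\Phi_\kappa>0$ and $\Phi_\nu>0$.

At fixed $q$ we have $\partial\kappa/\partial\ln w_0=\kappa-\nu$ and $\partial\nu/\partial\ln w_0=\nu$. Thus

$$
I\equiv\frac{\partial\Phi}{\partial\ln w_0}=\frac12\int_0^1\frac{W\,dy}{U^{3/2}},\qquad W=(\kappa-\nu)g_1+\nu g_2 .
$$

If $\nu\ge0$, then $W>0$ at once. If $\nu<0$, write $W=\kappa g_1+|\nu|(g_1-g_2)$. The integrand of $g_1-g_2=2\int_y^1\tau^2(1+\ln\tau)\,d\tau$ changes sign once, from negative to positive, and the integral from $0$ is $4/9$. So again $W>0$, and therefore $I>0$.

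On the interval of $w_0$ where $\kappa>0$, the angle $\Phi$ thus increases from a limit at most $\pi/2$ to infinity. This proves the first assertion.

Since $u^{-2}=V_q(w_0)=w_0^2U(0)$, the logarithmic slope of the deflection is

$$
\Gamma\equiv-\frac{d\Phi}{d\ln u}=\frac{U(0)}{1-\kappa}\,I,\qquad U(0)=1-\tfrac23\kappa-\tfrac29\nu. \tag{11}
$$

As $\kappa$ increases, $W$ increases and $U$ decreases. Also

$$
\partial_\kappa\frac{U(0)}{1-\kappa}=\frac{\frac13-\frac29\nu}{(1-\kappa)^2}>0 .
$$

Hence $\Gamma_\kappa>0$.

For the $\nu$ derivative, direct substitution gives $W=2U-yU'-2(1-\kappa)$, that is,

$$
\tfrac12WU^{-3/2}=\big(yU^{-1/2}\big)'-(1-\kappa)U^{-3/2}.
$$

Differentiate with respect to $\nu$ and integrate over $y$. The boundary term $\frac12yg_2U^{-3/2}$ vanishes at both ends, because $g_2=O((1-y)^2)$. Therefore

$$
I_\nu=-\tfrac32(1-\kappa)\int_0^1g_2U^{-5/2}dy<0 .
$$

Since $U(0)$ also decreases with $\nu$, we get $\Gamma_\nu<0$.

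The definitions of $\kappa$ and $\nu$ give the Jacobian

$$
\frac{\partial(\kappa,\nu)}{\partial(\ln w_0,q)}=-\frac94w_0^2(1+q). \tag{12}
$$

It follows that, for $q>-1$,

$$
\left(\frac{\partial\Gamma}{\partial q}\right)_{\!\Phi}=\frac{9w_0^2(1+q)}{4I}\,\big(\Phi_\nu\Gamma_\kappa-\Phi_\kappa\Gamma_\nu\big)>0. \tag{13}
$$

So $\ln[u(\alpha_1,q)/u(\alpha_2,q)]=\int_{\Phi_1}^{\Phi_2}d\Phi/\Gamma$ is strictly decreasing in $q$.

At the photon sphere, $d(u_{ps}^{-2})/dq=-w_{ps}^3\ln w_{ps}>0$. Thus $u_{ps}$ decreases, and so does $u(\alpha,q)=u_{ps}\cdot[u(\alpha,q)/u_{ps}]$. Next, $\partial_qf=\frac w2(1+3\ln w)$ is negative at $w_{ps}<e^{-1/3}$, so $x_{ps}$ decreases. Finally,

$$
\bar a=(-V_q''/2)^{-1/2}=(1-\nu)^{-1/2}\qquad\text{at }\kappa=1,
$$

in agreement with Ref. [8]. By Eq. (12), $(\partial\nu/\partial q)_\kappa<0$ for $q>-1$, so $\bar a$ decreases. ∎

The relativistic Einstein rings have angular radii $\theta_n=2m\,u(2\pi n,q)/D_{OL}$, where $D_{OL}$ is the distance to the lens. By Theorem 3, **any one ratio $\theta_n/\theta_{n'}$ with $n\ne n'$, including $\theta_1/\theta_\infty$, determines $q$**. Either radius then gives $m/D_{OL}$. No independent mass measurement is needed. This is useful because the logarithm makes $m$ differ from the mass felt by orbiting stars [26].

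Theorem 3 also proves the trends found numerically in Ref. [8], for the whole range $q\ge-1$. As $q$ decreases at fixed $m$ and $D_{OL}$:

- every $\theta_n$, the limit $\theta_\infty$ and the exact separation $s=\theta_1-\theta_\infty$ increase;
- $r_{mag}=5\pi/(\bar a\ln10)$ decreases;
- every exact delay $\int_{2\pi n}^{2\pi n'}u\,d\alpha$ between rings with $n<n'$ increases;
- every magnification near alignment increases, since it is proportional to $\theta_n^2/\Gamma$.

## VI. Halos and optical twins

For a static lens, set $V=1/z_+^2$, $E=1/z^2$, $d\sigma=-\sqrt V\,d\xi$ and $\rho=d\sigma/dV$. Equation (6) gives

$$
F_X(E)=\int_{V_X}^E\frac{\rho(v)\,dv}{\sqrt{E-v}}. \tag{14}
$$

For the metric (1), $V=\lambda^2V_q(w)$ and $\sigma=\lambda w$, where the constant $\lambda$ normalizes $V_O=1$. Let $E_c$ be the value of $V$ at the photon sphere.

Analyticity can be dropped if the form of the metric near the photon sphere is known.

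**Theorem 4.** *Consider two static lenses whose metrics are only $C^1$. Suppose that $dV/dr<0$ outside the photon sphere, out to the farther of the source and the observer. Suppose also that each metric is conformal, near its photon sphere, to a metric (1) with some $q\ge-1$. If they share images of arbitrarily high order on one side, then they have the same $q$, and they are equivalent on that whole region.*

*Proof.* The shared images converge to the critical value in both lenses, so $E_c=\tilde E_c$. Near this value $\Theta=-\bar a\ln(E_c-E)+O(1)$ [3,4]. Since $\Theta-\tilde\Theta$ equals a constant $c$ on the shared images, the two coefficients $\bar a$ agree. Theorem 3 gives $q=\tilde q$.

Near the photon sphere $V=\lambda^2V_q$ for some $\lambda$, which is fixed by $E_c=\lambda^2V_q(w_{ps})$. Hence $\rho=\tilde\rho$ on an interval $(v_1,E_c)$. Choose $v_1$ larger than $1$, $V_S$ and $\tilde V_S$, and define

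$$
\varrho(v)=\big(\mathbf 1_{v>1}+\mathbf 1_{v>V_S}\big)\rho(v).
$$

For $v_1<E<E_c$, Eq. (14) gives

$$
\Theta-\tilde\Theta=\int_0^{v_1}\frac{\varrho(v)-\tilde\varrho(v)}{\sqrt{E-v}}\,dv .
$$

The right side is analytic for all $E>v_1$. It equals $c$ on a sequence that converges to the interior point $E_c$, so it is constant. Its expansion at large $E$ shows that $c=0$ and that every moment of $\varrho-\tilde\varrho$ vanishes. By the Weierstrass approximation theorem, $\varrho=\tilde\varrho$ almost everywhere.

Since $\rho$ is continuous and positive, the jumps of $\varrho$ are exactly at $1$ and $V_S$. Thus $V_S=\tilde V_S$ and $\rho=\tilde\rho$. Finally, $c=0$ gives $\gamma=\tilde\gamma$. ∎

By Birkhoff's theorem, the case $q=0$ covers any static $C^1$ halo in general relativity that leaves a vacuum around the photon sphere and creates no further one. The relativistic images of one star determine the optical geometry of that halo.

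We next show that the hypotheses of Theorem 1 are needed.

**Theorem 5.** *Fix a black hole (1), with a source and an observer outside its photon sphere.*

*(i) For any finite set of images and any integer $j\ge1$, there is an inequivalent analytic, asymptotically flat black hole that has those images at the same angles. Its lens map differs from the original by $O((u-u_{ps})^j)$.*

*(ii) There is an inequivalent smooth, asymptotically flat black hole with exactly the same images.*

*Proof.* Use the unnormalized variables $V=V_q$ and $E=1/u^2$, in which Eq. (14) keeps its form. For a smooth function $Q(v)=O(v^2)$, define

$$
\tilde w=w+\eta\,Q\big(V_q(w)\big),\qquad \tilde x=\frac1{\tilde w},\qquad \tilde A=\frac{V_q(w)}{\tilde w^2}. \tag{15}
$$

For small $\eta$, the map $w\mapsto\tilde w$ is a diffeomorphism of $(0,1]$, and $\tilde w/w\to1$ as $w\to0$. So $\tilde A$ defines an asymptotically flat black hole with $g_{tt}g_{\tilde x\tilde x}=-1$.

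Place the source and observer at the same values of $V$ as before. Then $\tilde\rho=\rho+\eta Q'$, so the new lens is inequivalent whenever $\eta Q'$ is not identically zero there. Moreover,

$$
\tilde\Theta-\Theta=\eta\sum_{X=O,S}\int_{V_X}^E\frac{Q'(v)\,dv}{\sqrt{E-v}}. \tag{16}
$$

For (i), take $Q$ to be a polynomial divisible by $v^2$. The right side of Eq. (16) is linear in $Q$ and analytic at $E_c$. Requiring it to vanish at the given images, and to order $j$ at $E_c$, imposes finitely many homogeneous linear conditions. These have a nonzero solution once the degree is large enough.

For (ii), choose a closed interval in the domain of the lens map that contains no image from either side. Let $\chi\ne0$ be a smooth function supported in it, and put

$$
Q(v)=\frac1\pi\int_0^v\frac{\chi(E)\,dE}{\sqrt{v-E}} .
$$

Abel's identity turns Eq. (16) into $\tilde\Theta-\Theta=2\eta\chi$. For small $\eta$, no image is moved, created or destroyed. Rays that run directly from the source to the observer, without a turning point, cross only the unchanged region. ∎

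As an explicit case, take the source and observer at infinity and $Q=v^2-\frac56u_{ps}^2v^3$. Equation (16) gives the exact relation

$$
\tilde\alpha-\alpha=\frac{16\eta}{3u^3}\left(1-\frac{u_{ps}^2}{u^2}\right). \tag{17}
$$

This black hole has the same $u_{ps}$, $\bar a$ and $\bar b$ as the hairy one. It therefore reproduces all the leading-order observables of Ref. [8]. By Theorem 1, its exact images differ for any source and observer at finite radii.

## VII. Conclusion

The three standard strong deflection observables separate the Horndeski black hole from the Schwarzschild one, but Eq. (17) shows that they do not identify it. Its exact relativistic images do identify it, up to optical equivalence, among all analytic static black holes. The same holds for the equatorial geometry of rotating black holes, including the rotating Horndeski metric and its extremal limit. Finitely many images suffice in any compact analytic family, and two Einstein rings suffice in the static Horndeski family.

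These are statements about exact image positions, and they do not amount to an observational forecast. For Sgr A*, the estimates in Ref. [8] put even the first separation between about $0.03$ and $1.2\ \mu$as, and later separations shrink exponentially. The constants in Theorem 2 and the stability exponent are not explicit. For rotating lenses we recover only the equatorial plane. Effective bounds on the number of images, and an extension to inclined observers, remain open.

## References

[1] C. Darwin, Proc. R. Soc. London A **249**, 180 (1959).

[2] K. S. Virbhadra and G. F. R. Ellis, Phys. Rev. D **62**, 084003 (2000).

[3] V. Bozza, Phys. Rev. D **66**, 103001 (2002).

[4] V. Bozza and G. Scarpetta, Phys. Rev. D **76**, 083008 (2007).

[5] J. Jia and K. Huang, Eur. Phys. J. C **81**, 242 (2021).

[6] V. Perlick, Phys. Rev. D **69**, 064017 (2004).

[7] R. Kumar Walia, B. Georgiev and C.-k. Chan, arXiv:2607.11840.

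[8] J. Kumar, S. U. Islam and S. G. Ghosh, Eur. Phys. J. C **82**, 443 (2022), arXiv:2109.04450.

[9] S. E. P. Bergliaffa, R. Maier and N. de O. Silvano, arXiv:2107.07839.

[10] G. W. Horndeski, Int. J. Theor. Phys. **10**, 363 (1974).

[11] R. K. Walia, S. D. Maharaj and S. G. Ghosh, Eur. Phys. J. C **82**, 547 (2022).

[12] M. Afrin and S. G. Ghosh, arXiv:2110.05258.

[13] F. C. Alves and R. Maier, arXiv:2608.00238.

[14] O. B. Firsov, Zh. Eksp. Teor. Fiz. **24**, 279 (1953).

[15] A. Ghosh and U. Debnath, arXiv:2609.16844.

[16] P. Herreros and J. Vargo, arXiv:0910.4189.

[17] P. Stefanov, arXiv:2404.15541.

[18] Y. Yi and Y. Zhang, arXiv:2511.00832.

[19] G. Comte, J.-M. Lion and J.-P. Rolin, Illinois J. Math. **44**, 884 (2000).

[20] R. Cluckers and D. J. Miller, Duke Math. J. **156**, 311 (2011).

[21] L. van den Dries, A. Macintyre and D. Marker, Ann. Math. **140**, 183 (1994).

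[22] L. van den Dries, *Tame Topology and O-minimal Structures* (Cambridge University Press, 1998).

[23] E. D. Sontag, J. Nonlinear Sci. **12**, 553 (2002).

[24] J. De Simoi, V. Kaloshin and M. Leguil, Invent. Math. **233**, 829 (2023).

[25] E. Bierstone and P. D. Milman, Publ. Math. IHÉS **67**, 5 (1988).

[26] P. H. Puttasiddappa, D. Fremstad, A. Banihashemi and D. F. Mota, arXiv:2611.24370.
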